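\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\vep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lphi}{\mathcal L_\phi}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}
\title[Rates of convergence for fast diffusion]{Classification of rates of convergence to asymptotic profiles for fast diffusion in domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the rates at which rescaled solutions of the Cauchy--Dirichlet problem for the subcritical fast diffusion equation approach their asymptotic profiles. The bounded domain is arbitrary, and the profile may be \emph{degenerate} and \emph{sign-changing}. A rescaled solution either equals the profile from some time on, or behaves exactly like one decaying eigenmode of the linearized problem, or obeys an algebraic lower bound. Every decaying eigenmode is realized, so the rate found by Bonforte--Figalli and Akagi--Maekawa is optimal for every profile. We replace nondegeneracy by a weaker condition, which for positive profiles is necessary and sufficient for exponential convergence. For nonnegative solutions, the first alternative occurs only for separable solutions, and the algebraic lower bound is $1/s$, which is attained in an annulus.
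\end{abstract}
\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded domain, with no regularity imposed on $\partial\Omega$. We study possibly sign-changing energy solutions of the fast diffusion equation
\begin{equation}\label{FD}
\partial_t(|u|^{q-2}u)=\Delta u\ \text{ in }\Omega\times(0,\infty),\quad u|_{\partial\Omega}=0,\quad u(0)=u_0,
\end{equation}
under the standing assumption
\[
u_0\in H^1_0(\Omega)\setminus\{0\},\qquad 2<q<\frac{2N}{(N-2)_+}.
\]

We begin with the qualitative theory, which goes back to Berryman and Holland~\cite{BH} (see \cite{AK,AM} for energy solutions and further references). There is an extinction time $t_*=t_*(u_0)\in(0,\infty)$ such that
\begin{equation}\label{ext}
\|u(t)\|_{H^1_0(\Omega)}\asymp(t_*-t)_+^{1/(q-2)}.
\end{equation}
The function $v(s)=(t_*-t)^{-1/(q-2)}u(t)$ of $s=\log(t_*/(t_*-t))$ solves
\begin{equation}\label{RS}
\partial_s(|v|^{q-2}v)=\Delta v+\lambda|v|^{q-2}v,\quad v|_{\partial\Omega}=0,\quad v(0)=v_0,
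\end{equation}
where $\lambda=(q-1)/(q-2)$ and $v_0$ belongs to $\mathcal X=\{w\in H^1_0(\Omega):t_*(w)=1\}$. For each $v_0\in\mathcal X$ we have
\begin{equation}\label{qconv}
v(s_j)\to\phi\ \text{ strongly in }H^1_0(\Omega)\ \text{ for some sequence }s_j\to\infty,
\end{equation}
where $\phi$ is a nontrivial critical point of
\[
J(w)=\frac12\int_\Omega|\nabla w|^2\,\d x-\frac\lambda q\int_\Omega|w|^q\,\d x,
\]
that is, $-\Delta\phi=\lambda|\phi|^{q-2}\phi$. Nontrivial critical points will be called \emph{profiles}. For nonnegative solutions in smooth domains, the whole orbit converges \cite{FS}, even in relative error \cite{BGV}.

The quantitative theory is governed by the eigenvalue problem
\begin{equation}\label{EP}
\Lphi e:=-\Delta e-\lambda(q-1)|\phi|^{q-2}e=\nu|\phi|^{q-2}e,\qquad e\in H^1_0(\Omega)\setminus\{0\}.
\end{equation}
Let $\nu_*$ be its least positive eigenvalue and let $\cN=\ker\Lphi$. The profile is \emph{nondegenerate} if $\cN=\{0\}$. For such profiles, Bonforte and Figalli~\cite{BF} obtained the rate $\e^{-\nu_*s/(q-1)}$ for nonnegative solutions in smooth domains, and Akagi~\cite{A} gave an energy proof. Akagi and Maekawa \cite[Theorem 1.2]{AM} removed the sign and smoothness assumptions: \eqref{qconv} and nondegeneracy imply
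\begin{equation}\label{sharp}
J(v(s))-J(\phi)+\|v(s)-\phi\|_{H^1_0(\Omega)}^2\le C\e^{-2\nu_*s/(q-1)}.
\end{equation}
When $\phi$ is also a least-energy profile, they showed that this rate is optimal, and they constructed a solution decaying at least at the rate of the next eigenvalue.

Degenerate profiles have been studied for nonnegative solutions. In smooth domains, Jin and Xiong~\cite{JX} proved an algebraic upper bound. Choi, McCann and Seis~\cite{CMS} proved that the convergence is either no faster than $1/s$ or at least as fast as $\e^{-\nu_*s/(q-1)}$. They gave an eigenmode expansion in the latter case, and showed that this case occurs under an integrability condition on $\cN$; see also \cite{CS}. Recently, Akagi, Ikoma and Maekawa~\cite{AIM} obtained the same exponential rate for positive Morse--Bott profiles. They proved its optimality for least-energy profiles in thin annuli, using the geometry of these domains. None of these results bounds a general solution from below, and none covers degenerate sign-changing profiles.

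The first purpose of the present paper is to describe the behavior of \emph{every} solution, assuming only \eqref{qconv}. The second is to decide which behaviors occur. We write $\|w\|=\|\nabla w\|_{L^2(\Omega)}$.

\begin{theorem}[Classification of rates]\label{T:class}
Let $v$ be an energy solution of \eqref{RS} and let $\phi$ be any profile satisfying \eqref{qconv}. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $v(s)=\phi$ for all large $s$.
\item[(ii)] There is an eigenpair $(\nu,e)$ of \eqref{EP} with $\nu>0$ such that, as $s\to\infty$,
\begin{gather*}
\e^{\nu s/(q-1)}(v(s)-\phi)\to e\quad\text{strongly in }H^1_0(\Omega),\\
\e^{2\nu s/(q-1)}\big(J(v(s))-J(\phi)\big)\to\frac\nu2\int_\Omega|\phi|^{q-2}e^2\,\d x.
\end{gather*}
\item[(iii)] $\phi$ is degenerate, $J(v(s))-J(\phi)=o(\|v(s)-\phi\|^2)$, and for some $c>0$,
\[
\|v(s)-\phi\|\ge c(1+s)^{-1/\varrho}\quad\text{for }s\ge0.
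\]
Here $\varrho=1$ if $q\ge3$ or $\phi$ has one sign, and $\varrho=q-2$ otherwise. If $v(s)\to\phi$, then also $\dist(v(s)-\phi,\cN)=o(\|v(s)-\phi\|)$.
\end{enumerate}
\end{theorem}

For nondegenerate $\phi$, this turns the upper bound \eqref{sharp} into exact asymptotics. The next theorem shows that the list in (ii) cannot be shortened. In particular, the exponent in \eqref{sharp} is optimal for every profile in every bounded domain.

\begin{theorem}[Optimality of all exponential rates]\label{T:opt}
Let $\phi$ be any profile and let $\nu$ be any positive eigenvalue of \eqref{EP}. For every sufficiently small eigenfunction $e$ belonging to $\nu$, there is $v_0\in\mathcal X$ whose solution satisfies {\rm(ii)} with this pair $(\nu,e)$. If $\phi>0$, one can take $v_0>0$.
\end{theorem}

To decide whether (iii) occurs, we use the Lyapunov--Schmidt reduction. By the implicit function theorem, for small $\xi\in\cN$ there is a unique small $h(\xi)\in\cN^\perp$ such that $J'(\phi+\xi+h(\xi))$ vanishes on $\cN^\perp$, and $h$ is of class $C^1$. Put
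\[
F(\xi)=J(\phi+\xi+h(\xi))-J(\phi)
\]
and consider the condition
\begin{equation}\tag{M}\label{M}
F(\xi)\le0\quad\text{for all small }\xi\in\cN .
\end{equation}
It is trivially satisfied if $\phi$ is nondegenerate. It also holds in the Morse--Bott case, where the profiles near $\phi$ form a manifold of dimension $\dim\cN$ and $F\equiv0$.

\begin{theorem}[Criterion for exponential convergence]\label{T:crit}
Let $\phi$ be any profile.
\begin{enumerate}
\item[(a)] If \eqref{M} holds, every solution with \eqref{qconv} satisfies {\rm(i)} or {\rm(ii)}, and hence \eqref{sharp}.
\item[(b)] If $\phi$ has one sign or $q$ is an even integer, there is $\gamma>0$ such that every solution with \eqref{qconv} satisfies $\|v(s)-\phi\|=O(s^{-\gamma})$.
\item[(c)] Suppose that $\phi$ has one sign, or $q$ is an even integer, or $\phi$ is an isolated profile. If \eqref{M} fails, some solution converges to $\phi$ and satisfies {\rm(iii)}.
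\end{enumerate}
\end{theorem}

Thus, in the three cases of (c), all solutions converging to $\phi$ satisfy \eqref{sharp} if and only if \eqref{M} holds. For a least-energy profile this is equivalent to the Morse--Bott property (Remark~\ref{R:least}). For nonnegative solutions the classification takes a final form.

\begin{theorem}[Nonnegative solutions]\label{T:pos}
Let $0\le v_0\in\mathcal X$. Then $v(s)$ converges in $H^1_0(\Omega)$ to a positive profile $\phi$. Moreover, either $v\equiv\phi$, or {\rm(ii)} holds, or $c/s\le\|v(s)-\phi\|\le Cs^{-\gamma}$ for $s\ge1$, with constants $c,C,\gamma>0$.
\end{theorem}

\begin{corollary}[Optimality of the algebraic bound]\label{C:ann}
Let $N=3$ and $2<q<6$. There are an annulus $\Omega$, a positive profile $\phi$ and a nonnegative solution $v$ such that $\|v(s)-\phi\|\asymp1/s$ as $s\to\infty$.
\end{corollary}

\begin{remark}[What is not proved]
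Three questions remain open for sign-changing solutions. We do not know whether (i) forces $v\equiv\phi$; on a disconnected open set it does not, since one component may become extinct early. We do not know whether $v(s)\to\phi$ in case (iii), outside Theorem~\ref{T:crit}(b). Nor do we know whether $\varrho=q-2$ is optimal when $q<3$.
\end{remark}

The proofs rest on a Dirichlet quotient. Such quotients were used by Bardos and Tartar~\cite{BT} and Foias and Saut~\cite{FoS}. The models for Theorems~\ref{T:class} and~\ref{T:opt} are the results of Ghisi, Gobbino and Haraux~\cite{GGH} on \emph{semilinear} equations. Those results do not apply here, because the nonlinearity sits under the time derivative and its effect is not small near the zeros of $\phi$. From \cite{AM} we take the variable $\zeta$ and the functional $K$ below (see also \cite{AK}), and the idea of tuning finitely many initial modes by Brouwer's theorem. The gradient inequalities in Section~\ref{S:crit} follow Simon~\cite{Si}, Feireisl and Simondon~\cite{FS} and Chill~\cite{Ch}. For geometric problems, slow solutions were constructed by Adams and Simon~\cite{AS} under a sign condition on the leading term of $F$; see also \cite{CH}. Examples of algebraic convergence for fast diffusion were announced in \cite{JX}.

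Section~\ref{S:pre} collects preliminary estimates. Sections~\ref{S:class}, \ref{S:opt}, \ref{S:crit} and~\ref{S:pos} prove Theorems~\ref{T:class}, \ref{T:opt}, \ref{T:crit} and~\ref{T:pos}, respectively. Section~\ref{S:ann} proves Corollary~\ref{C:ann}.

\medskip\noindent{\bf Notation.}
We write $V=H^1_0(\Omega)$ and $(w_1,w_2)=\int_\Omega\nabla w_1\cdot\nabla w_2\,\d x$. Orthogonality refers to this product, and $\langle\cdot,\cdot\rangle$ is the pairing with $H^{-1}(\Omega)$. We set $\beta(t)=|t|^{q-2}t$ and $\rho=\min\{1,q-2\}$. Positive constants $c,C$ may change from line to line. Differential relations in time hold almost everywhere.

\section{Preliminaries}\label{S:pre}

\subsection{Energy solutions}
An energy solution of \eqref{RS} is a function $v\in L^\infty_{\rm loc}([0,\infty);V)$ with $\beta(v)\in W^{1,\infty}_{\rm loc}([0,\infty);H^{-1}(\Omega))$ that satisfies the equation in $H^{-1}(\Omega)$ and attains $v_0$. We use the following standard facts; see \cite[\S2 and \S3.2]{AM} and \cite{AK,V}. For every $v_0\in V$ there is a unique energy solution, namely
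\[
v(s)=\e^{s/(q-2)}u(1-\e^{-s}),
\]
where $u$ solves \eqref{FD} with $u_0=v_0$. It is weakly continuous in $V$, and the comparison principle holds. The function $J(v(\cdot))$ is nonincreasing, and
\begin{equation}\label{diss}
\|J'(v(s))\|_{H^{-1}(\Omega)}^2\le-C\|v(s)\|_{L^q(\Omega)}^{q-2}\frac{\d}{\d s}J(v(s)).
\end{equation}
By \eqref{ext}, condition \eqref{qconv} forces $v_0\in\mathcal X$, and then $v$ is bounded in $V$.

Fix a profile $\phi$. We record a chain rule, which also holds for \eqref{FD}.

\begin{lemma}\label{L:chain}
Let $f(x,t)$ be nondecreasing in $t$ on an interval containing $\phi(x)$ and the values $v(x,s)$. Suppose that $s\mapsto f(\cdot,v(s))$ is locally bounded in $V$ and that
\[
\Phi(s)=\int_\Omega\int_{\phi(x)}^{v(x,s)}f(x,t)\beta'(t)\,\d t\,\d x
\]
is finite. Then $\Phi$ is locally Lipschitz and $\Phi'=\langle\partial_s\beta(v),f(\cdot,v)\rangle$.
\end{lemma}

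\begin{proof}
For all $s,s'$ we have $\Phi(s')-\Phi(s)\ge\langle\beta(v(s'))-\beta(v(s)),f(\cdot,v(s))\rangle$. Exchanging $s$ and $s'$ gives the Lipschitz bound. Dividing by $s'-s$ and letting $s'\to s$ from both sides gives the derivative.
\end{proof}

\subsection{Reformulation of the problem}
For $z\in V$ define
\begin{gather*}
Z(z)=(-\Delta)^{-1}\big(\beta(\phi+z)-\beta(\phi)\big),\qquad Az=(-\Delta)^{-1}(\beta'(\phi)z),\\
\cR(z)=Z(z)-Az,\qquad g(z)=z-\lambda Z(z).
\end{gather*}
Then $g(z)$ is the gradient of $J$ at $\phi+z$. The map $Z:V\to V$ is injective and of class $C^1$, with $Z'(0)=A$. It sends weakly convergent sequences to strongly convergent ones.

The operator $A$ is compact, self-adjoint, nonnegative and of infinite rank (see \cite[\S3.3]{AM}). Put $V_\kappa=\ker(I-\kappa A)$ and let $\Pi_\kappa$ be the orthogonal projection onto it. The set $\Sigma=\{\kappa>0:V_\kappa\ne\{0\}\}$ is a sequence tending to infinity. The space $V_\kappa$ is the eigenspace of \eqref{EP} for $\nu=(q-1)(\kappa-\lambda)$, so $\cN=V_\lambda$. The spectral theorem gives, for $y\in V$ and $\kappa,L>0$,
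\begin{equation}\label{spec}
\begin{aligned}
\|(I-tA)y\|&\ge c_L\dist(t,\Sigma)\|y\|\quad(0\le t\le L),\\
\|(I-\kappa A)y\|&\ge c_\kappa\|y-\Pi_\kappa y\|.
\end{aligned}
\end{equation}

We shall work with the following functions of $z$:
\begin{gather*}
E=(Z(z),z)=\int_\Omega z^2\int_0^1\beta'(\phi+tz)\,\d t\,\d x,\qquad M=\|Z(z)\|^2,\\
D=\int_\Omega z^2\int_0^1t\,\beta'(\phi+tz)\,\d t\,\d x,\qquad K=D-\frac\lambda2M,\\
H=J(\phi+z)-J(\phi).
\end{gather*}

\begin{lemma}\label{L:static}
For all $z\in V$ we have $0\le D\le E\le CD$ and
\begin{equation}\label{HK}
H=\tfrac12\|z\|^2-\lambda(E-D)=\lambda K+\tfrac12\|g\|^2.
\end{equation}
On bounded subsets of $V$ we have $\|Z(z)\|\le C\|z\|$ and
\begin{equation}\label{rem}
\|\cR(z)\|\le C\|z\|^{1+\rho},\qquad|2D-E|\le C\|z\|^{2+\rho}.
\end{equation}
\end{lemma}

\begin{proof}
The integrals $\int_0^1|a+tb|^{q-2}\d t$ and $\int_0^1t|a+tb|^{q-2}\d t$ are continuous and positive on the circle $a^2+b^2=1$. By homogeneity they are comparable, so $E\le CD$. The first equality in \eqref{HK} is Taylor's formula, and the second follows by expanding $\|g\|^2$. Finally,
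\begin{equation}\label{defect}
2D-E=\int_\Omega z^2\int_0^1(2t-1)\big(\beta'(\phi+tz)-\beta'(\phi)\big)\,\d t\,\d x,
\end{equation}
and $\|\beta'(\phi+z)-\beta'(\phi)\|_{L^{q/(q-2)}}\le C\|z\|_{L^q}^\rho$ on bounded sets. The H\"older and Sobolev inequalities give the remaining claims.
\end{proof}

Given a solution $v$, we put $z(s)=v(s)-\phi$ and $\zeta(s)=Z(z(s))$, and we regard $g,M,E,D,K,H$ as functions of $s$. Then \eqref{RS} reads
\begin{equation}\label{eq}
\zeta'=-z+\lambda\zeta=-g,\qquad\zeta=Az+\cR(z).
\end{equation}
Together with Lemma~\ref{L:chain}, this gives
\begin{equation}\label{der}
M'=-2E+2\lambda M,\qquad D'=-\|z\|^2+\lambda E,\qquad K'=-\|g\|^2.
\end{equation}
Since $\beta$ is increasing, two solutions satisfy
\begin{equation}\label{contr}
\|\zeta_1(s)-\zeta_2(s)\|\le\e^{\lambda(s-s')}\|\zeta_1(s')-\zeta_2(s')\|\quad\text{for }s\ge s'.
\end{equation}

\begin{lemma}[Smoothing]\label{L:smooth}
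There is $C=C(q)$ such that, for $s\ge s'\ge0$,
\begin{align}
\|z(s)\|^2&\le2\|z(s')\|^2+4\lambda^2M(s),\label{sm1}\\
\|z(s+1)\|^2&\le CM(s),\label{sm2}\\
\|g(s+1)\|^2&\le C\big(K(s)-K(s+1)\big).\label{sm3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{HK} and $0\le E-D\le\|z\|\|\zeta\|$, we have $2H\le\|z\|^2\le4H+4\lambda^2M$. Since $H$ is nonincreasing, \eqref{sm1} follows. Next, by \eqref{der} and an integration by parts,
\[
H(s+1)\le\int_s^{s+1}(t-s)\|z\|^2\,\d t\le\int_s^{s+1}(D+\lambda E)\,\d t\le CM(s).
\]
The last step uses $D\le E=\lambda M-M'/2$ and $M'\le2\lambda M$. This proves \eqref{sm2}. Finally,
\[
H(s+1)\le\int_s^{s+1}H\,\d t\le\lambda K(s)+\tfrac12\big(K(s)-K(s+1)\big),
\]
which gives \eqref{sm3} by \eqref{HK}.
\end{proof}

\begin{remark}[Continuous dependence]\label{R:cont}
Let $z_j(0)\rightharpoonup z(0)$ in $V$. By \eqref{contr}, $\zeta_j\to\zeta$ in $V$ locally uniformly in time. If $s_j\to s$, then $z_j(s_j)$ is bounded by \eqref{sm1}, and the injectivity of $Z$ gives $z_j(s_j)\rightharpoonup z(s)$. Hence $\cR(z_j(s_j))$ converges strongly and $D(z_j(s_j))$ converges.
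\end{remark}

\subsection{Positive profiles}
A profile of one sign is continuous and nowhere zero in $\Omega$, and we may assume that it is positive. The following truncation argument of De Giorgi type replaces boundary regularity.

\begin{lemma}\label{L:DG}
Let $\phi>0$ and let $w\in V$ satisfy $|\Delta w|\le C_0\phi^{q-2}(|w|+\phi)$. Then $w/\phi\in L^\infty(\Omega)$. In particular, this holds for all eigenfunctions of \eqref{EP}.
\end{lemma}

\begin{proof}
For $k\ge1$ put $\psi=(w-k\phi)_+$, $m(k)=\int_{\{w>k\phi\}}\phi^q\,\d x$ and $y(k)=\int_\Omega\phi^{q-1}\psi\,\d x$. Then $y'=-m$, and $m(k)\to0$ as $k\to\infty$. Since $(\phi,\psi)\ge0$,
\begin{align*}
c\|\psi\|_{L^q}^2\le(w,\psi)&\le C_0\int_\Omega\phi^{q-2}(\psi+2k\phi)\psi\,\d x\\
&\le C_0m^{1-2/q}\|\psi\|_{L^q}^2+2C_0km^{1-1/q}\|\psi\|_{L^q}.
\end{align*}
For large $k$ we get $\|\psi\|_{L^q}\le Ckm^{1-1/q}$, and so $y\le Ckm^{1/p}$ with $p=q/(2q-2)<1$. Thus $(y^{1-p})'\le-ck^{-p}$ as long as $y>0$. Since $k^{-p}$ is not integrable at infinity, $y$ vanishes at a finite $k$. The same argument applies to $-w$.
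\end{proof}

If $q<3$, then $|\beta(1+t)-1-(q-1)t|\le Ct^2$ for all $t\in\R$. For $\phi>0$ and $e\in\cN$, Lemma~\ref{L:DG} therefore gives
\[
|(\cR(z),e)|\le C\int_\Omega\phi^{q-3}z^2|e|\,\d x\le C\|e\|\|z\|^2.
\]
Together with \eqref{rem}, this shows that in all cases
\begin{equation}\label{kerR}
\|\Pi_\lambda\cR(z)\|\le C\|z\|^{1+\varrho}\quad\text{on bounded subsets of }V.
\end{equation}

\section{Proof of Theorem \ref{T:class}}\label{S:class}

The idea is to follow the quotient $\Lambda=2D/M$. For the linearized equation, it is nonincreasing and tends to a point of $\Sigma$. For the nonlinear equation, the error in this monotonicity may be large when $\Lambda$ is large. We shall see that it can only remain large if $M$ vanishes in finite time.

\subsection{A Dirichlet quotient}
In this subsection $z$ is a solution that is bounded in $V$, and constants depend on the bound. Where $M>0$, set
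\[
\Lambda=\frac{2D}M=\lambda+\frac{2K}M,\qquad n=\frac EM,\qquad\theta=\frac{\|z-n\zeta\|}{\|\zeta\|}.
\]
Then $\|z\|^2=(n^2+\theta^2)M$ and $\Lambda\le2n\le C\Lambda$. By \eqref{der},
\begin{gather}
-C\Lambda\le(\log M)'=-2(n-\lambda)\le2\lambda-\Lambda,\label{logM}\\
\Lambda'=-2\theta^2+2(\Lambda-n)(n-\lambda).\label{Lam}
\end{gather}

\begin{lemma}[Almost monotonicity]\label{L:freq}
There is $C_1>0$ such that
\begin{equation}\label{f1}
\Lambda'\le-\theta^2+C_1(1+\Lambda)^{3+\rho}M^{\rho/2}.
\end{equation}
Moreover, for each $L>0$,
\begin{equation}\label{f2}
\Lambda'\le-c_L\dist(\Lambda,\Sigma)^2+C_LM^{\rho/2}\quad\text{whenever }\Lambda\le L.
\end{equation}
\end{lemma}

\begin{proof}
Lemma~\ref{L:static} gives the two bounds
\begin{equation}\label{two}
|\Lambda-n|\le n,\qquad|\Lambda-n|\le C(n^2+\theta^2)^{1+\rho/2}M^{\rho/2}.
\end{equation}
If $\theta^2\ge2n(n+\lambda)$, the first bound and \eqref{Lam} give $\Lambda'\le-\theta^2$. Otherwise $n^2+\theta^2\le C(1+\Lambda)^2$, and the second bound gives \eqref{f1}.

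Let $\Lambda\le L$. If $\theta\ge1$, then \eqref{f2} follows directly from \eqref{f1}. If $\theta\le1$, then $\|z\|\le C_L\|\zeta\|$ and $|\Lambda-n|\le C_LM^{\rho/2}$. The identity
\begin{equation}\label{res}
(I-tA)\zeta=A(z-t\zeta)+\cR(z)\qquad(t\in\R)
\end{equation}
with $t=\Lambda$, together with \eqref{spec}, yields $\dist(\Lambda,\Sigma)\le C_L(\theta+M^{\rho/2})$. Inserting this into \eqref{f1} proves \eqref{f2}.
\end{proof}

\begin{corollary}[Barriers in spectral gaps]\label{C:bar}
For each $a\in(0,\infty)\setminus\Sigma$ there is $\delta_a>0$ with the following property. If $M(s_1)>0$, $\Lambda(s_1)\le a$ and $\|\zeta\|\le\delta_a$ on $[s_1,s_2]$, then $M>0$ and $\Lambda\le a$ on $[s_1,s_2]$.
\end{corollary}

\begin{proof}
By \eqref{f2}, $\Lambda'<0$ when $\Lambda$ is near $a$ and $M$ is small. By \eqref{logM}, $M$ cannot vanish while $\Lambda$ is bounded.
\end{proof}

\begin{lemma}[Exclusion of superexponential decay]\label{L:super}
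Let $0<S\le\infty$. Suppose that $M>0$ on $[0,S)$ and that $M(s)\to0$ as $s\uparrow S$. Put $\alpha=\rho/(4+2\rho)$. If $S=\infty$, then $\Lambda$ is bounded. If $S<\infty$, then
\begin{equation}\label{finite}
\Lambda\ge cM^{-\alpha}\quad\text{and}\quad M^\alpha\ge c(S-s)\quad\text{for $s$ near }S.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Psi=(1+\Lambda)^{2+\rho}M^{\rho/2}$, $L=2\lambda+2$ and $\vep=\rho/(6C_1)$. By \eqref{f1} and \eqref{logM},
\[
(\log(1+\Lambda))'\le C_1\Psi,\qquad(\log\Psi)'\le3C_1\Psi-\tfrac\rho2(\Lambda-2\lambda).
\]
Hence, wherever $\Lambda\ge L$ and $\Psi\le\vep$,
\begin{equation}\label{trap}
\Psi'\le-\tfrac\rho2\Psi,\qquad\Big(\log(1+\Lambda)+\frac{2C_1}\rho\Psi\Big)'\le0.
\end{equation}
Choose $S_0<S$ such that $(1+L)^{2+\rho}M^{\rho/2}<\vep$ on $[S_0,S)$.

Suppose first that $\Psi(s_1)<\vep$ for some $s_1\in[S_0,S)$. At a first later time with $\Psi=\vep$ we would have $\Lambda>L$, contradicting the first inequality in \eqref{trap}. So $\Psi<\vep$ on $[s_1,S)$. Applying the second inequality on each component of $\{\Lambda>L\}$, we get
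\[
1+\Lambda\le\big(1+\max\{L,\Lambda(s_1)\}\big)\e^{2C_1\vep/\rho}\quad\text{on }[s_1,S).
\]
By \eqref{logM}, this forces $S=\infty$.

Otherwise $\Psi\ge\vep$ on $[S_0,S)$, so $\Lambda\ge cM^{-\alpha}$ near $S$. Then \eqref{logM} gives $(M^\alpha)'\le-c$ near $S$. Thus $S<\infty$, and \eqref{finite} holds.
\end{proof}

\subsection{The three alternatives}

\begin{proof}[Proof of Theorem {\rm\ref{T:class}}]
The alternatives clearly exclude each other. Suppose that (i) fails. By \eqref{contr}, $M>0$ for all $s$. By \eqref{qconv} and monotonicity, $H$ and $K$ decrease to $0$. In particular $\Lambda\ge\lambda$.

\emph{Step 1: $\Lambda$ has a finite limit $\kappa\ge\lambda$.}
If $M\to0$, then $\Lambda$ is bounded by Lemma~\ref{L:super}. By Corollary~\ref{C:bar}, no number outside $\Sigma$ lies strictly between $\liminf\Lambda$ and $\limsup\Lambda$. Hence $\Lambda$ converges, and its limit $\kappa$ belongs to $\Sigma$ by \eqref{f2}.

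If $M\not\to0$, take any $a\in(\lambda,\infty)\setminus\Sigma$ and $0<\delta\le\delta_a$ with $\delta^2<\limsup M$. At all large times with $\|\zeta\|\ge\delta$ we have $\Lambda\le\lambda+2K/\delta^2\le a$. Such times are unbounded, and Corollary~\ref{C:bar} covers the intervals between them. Thus $\limsup\Lambda\le a$, and so $\Lambda\to\lambda$.

In both cases $|(\log M)'|\le C$. By \eqref{sm2},
\begin{equation}\label{comp}
\|z(s)\|\asymp\|\zeta(s)\|\quad\text{for }s\ge1.
\end{equation}

\emph{Step 2: the case $\sigma:=\kappa-\lambda>0$.}
Here $M\to0$. By \eqref{two} and \eqref{comp}, $n\to\kappa$, so $M$ decays exponentially by \eqref{logM}. Integrating \eqref{f1}, we find $\int^\infty\theta^2\,\d s<\infty$. By \eqref{HK},
\begin{equation}\label{HM}
\frac{2H}M=\lambda(\Lambda-\lambda)+(n-\lambda)^2+\theta^2=\sigma\kappa+\theta^2+o(1).
\end{equation}
For fixed $\tau>0$ we have $H(s)\le\tau^{-1}\int_{s-\tau}^sH\,\d t$, and hence $\limsup2H/M\le\e^{C\tau}\sigma\kappa$. Letting $\tau\to0$, we conclude from \eqref{HM} that $\theta\to0$. Therefore $z=\kappa\zeta+o(\|\zeta\|)$. By \eqref{res} and \eqref{spec}, $y=\Pi_\kappa\zeta$ satisfies $\zeta=y+o(\|\zeta\|)$.

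Projecting \eqref{eq} gives
\begin{equation}\label{ode}
y'=-(\kappa-\lambda)y+\kappa\Pi_\kappa\cR(z).
\end{equation}
Thus $\|(\e^{\sigma s}y)'\|\le CM^{\rho/2}\|\e^{\sigma s}y\|$ for large $s$. Since $M^{\rho/2}$ is integrable, $\e^{\sigma s}y$ has a nonzero limit in $V_\kappa$, which we write as $e/\kappa$. Then $\e^{\sigma s}z\to e$, and $\sigma=\nu/(q-1)$. By \eqref{HM},
\[
\e^{2\sigma s}H\to\frac\sigma{2\kappa}\|e\|^2=\frac\nu2\int_\Omega|\phi|^{q-2}e^2\,\d x.
\]
This is (ii).

\emph{Step 3: the case $\kappa=\lambda$.}
Now $K=o(M)$. By \eqref{sm3}, $\|g(s)\|^2\le CK(s-1)=o(M(s))$, and so $H=o(M)$. Put $y=\Pi_\lambda\zeta$. From \eqref{res} and \eqref{spec},
\[
\|\zeta-y\|\le\big(o(1)+CM^{\rho/2}\big)\|\zeta\|.
\]
Since $M(s_j)\to0$, it follows that $\cN\ne\{0\}$. The assertion on $\dist(z,\cN)$ follows as well, because $z=\lambda\zeta+g$.

Choose $S\ge1$ and $0<\delta<\|\zeta(S)\|$ such that $\|y\|\ge\|\zeta\|/2$ whenever $s\ge S$ and $\|\zeta(s)\|\le\delta$. At such times, \eqref{ode}, \eqref{kerR} and \eqref{comp} give $(\|y\|^{-\varrho})'\le C$. If $s>S$ and $\|\zeta(s)\|<\delta$, we integrate from the last earlier time at which $\|\zeta\|=\delta$. This yields
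\[
\|\zeta(s)\|^{-\varrho}\le\|y(s)\|^{-\varrho}\le(\delta/2)^{-\varrho}+Cs.
\]
At all other times $\|\zeta\|$ is bounded away from zero. Since $\|z\|\ge c\|\zeta\|$, we obtain (iii).
\end{proof}

\section{Optimality of the exponential rates}\label{S:opt}

\begin{proof}[Proof of Theorem {\rm\ref{T:opt}}]
Put $\sigma=\nu/(q-1)$ and $\kappa=\lambda+\sigma$, and let $\kappa_+$ be the next element of $\Sigma$. Let $P$ be the orthogonal projection onto the finite-dimensional space $W=\bigoplus_{\kappa'\le\kappa}V_{\kappa'}$. Put $Q=I-P$ and $B=(A|_W)^{-1}$, so that $\|\e^{(B-\lambda)t}\|\le\e^{\sigma t}$ for $t\ge0$. From \eqref{eq}, \eqref{rem} and $(AQz,Qz)\ge\kappa_+\|AQz\|^2$ we obtain, while $\|z\|\le1$,
\begin{align}
\big(\e^{(B-\lambda)s}P\zeta\big)'&=\e^{(B-\lambda)s}BP\cR(z),\label{low}\\
\tfrac12\big(\|Q\zeta\|^2\big)'&\le-(\kappa_+-\lambda)\|Q\zeta\|^2+C\|z\|^{2+\rho}.\label{high}
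\end{align}

Let $e\in V_\kappa$ have small norm $\vep>0$, and let $X=\{x\in W:\|x-e\|\le\vep\}$. For $x\in X$, let $z_x$ be the solution with $z_x(0)=x$. Fix a continuous $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. With $L=\|A\|+1$, put
\[
m_x(s)=\max_{0\le t\le s}\e^{\sigma t}\|\zeta_x(t)\|,\qquad\chi_x(s)=\chi\Big(\frac{m_x(s)}{L\vep}\Big).
\]
By \eqref{sm1} and \eqref{sm2},
\begin{equation}\label{cut}
\|z_x(s)\|\le C\vep\e^{-\sigma s}\quad\text{whenever }\chi_x(s)\ne0.
\end{equation}
Define
\[
\mathcal T(x)=e-BP\cR(x)-B^2\int_0^\infty\chi_x(t)\e^{(B-\lambda)t}P\cR(z_x(t))\,\d t.
\]
The integrand is bounded by $C\vep^{1+\rho}\e^{-\rho\sigma t}$, so $\|\mathcal T(x)-e\|\le C\vep^{1+\rho}$. By Remark~\ref{R:cont} and dominated convergence, $\mathcal T$ is continuous. For small $\vep$, Brouwer's theorem gives a fixed point $x\in X$. We now drop the index $x$.

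We claim that the cutoff is never active. Since $\|x-e\|\le C\vep^{1+\rho}$, we have $m(0)<L\vep$. As long as $m(s)\le L\vep$, the fixed point equation and \eqref{low} give
\[
P\zeta(s)=\e^{-\sigma s}Ae-\int_s^\infty\chi_x(t)\e^{(B-\lambda)(t-s)}BP\cR(z(t))\,\d t,
\]
and hence
\begin{equation}\label{Pz}
\|\e^{\sigma s}P\zeta(s)-Ae\|\le C\vep^{1+\rho}\e^{-\rho\sigma s}.
\end{equation}
Since $Q\zeta(0)=Q\cR(x)$ and $\kappa_+-\lambda>\sigma$, \eqref{high} and \eqref{cut} give $\e^{2\sigma s}\|Q\zeta(s)\|^2\le C\vep^{2+\rho}$. Thus $m(s)\le\|A\|\vep+C\vep^{1+\rho/2}<L\vep$ for small $\vep$. The claim follows by continuity.

Consequently $z\to0$, so $v_0=\phi+x\in\mathcal X$. Moreover $\|\zeta(s)\|\asymp\e^{-\sigma s}$ for large $s$. By Theorem~\ref{T:class}, (ii) holds with the eigenvalue $\nu$, and \eqref{Pz} identifies the eigenfunction as $e$. If $\phi>0$, Lemma~\ref{L:DG} and $\dim W<\infty$ give $|x|\le C\vep\phi$, so $v_0>0$.
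\end{proof}

\section{Exponential versus slow convergence}\label{S:crit}

\subsection{Gradient inequalities}
Write $\Pi=\Pi_\lambda$. By the definition of $h$, we have $\nabla F(\xi)=g(\xi+h(\xi))\in\cN$.

\begin{lemma}\label{L:an}
If $\phi>0$ or $q$ is an even integer, then $F$ is real analytic near $0$.
\end{lemma}

\begin{proof}
If $q$ is even, $Z$ is a continuous polynomial on $V$, and the analytic implicit function theorem applies.

Let $\phi>0$, and consider the Banach space $Y=\{w\in V:w/\phi\in L^\infty(\Omega)\}$ with norm $\|w\|+\|w/\phi\|_{L^\infty}$. By the weak maximum principle, $f\mapsto(-\Delta)^{-1}(\phi^{q-1}f)$ is bounded from $L^\infty(\Omega)$ to $Y$. Hence
\[
Z(z)=(-\Delta)^{-1}\big[\phi^{q-1}\big((1+z/\phi)^{q-1}-1\big)\big]
\]
is analytic from the open unit ball of $Y$ into $Y$. By Lemma~\ref{L:DG}, $\cN\subset Y$. If $w\in V$ and $(I-\lambda A)w\in Y$, the same lemma applied to $\lambda Aw$ gives $w\in Y$. So $I-\lambda A$ is an automorphism of $Y\cap\cN^\perp$. The implicit function theorem in $Y$ produces an analytic map, which equals $h$ by uniqueness in $V$. Thus $\nabla F$ is analytic.
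\end{proof}

\begin{lemma}\label{L:GI}
Suppose that \eqref{M} holds or that $F$ is analytic. Then there are $r_0>0$ and $\vartheta\in(0,1/2]$ such that
\begin{equation}\label{GI}
H_+^{1-\vartheta}\le C\|g\|\quad\text{for }\|z\|\le r_0.
\end{equation}
Under \eqref{M} one can take $\vartheta=1/2$.
\end{lemma}

\begin{proof}
Write $z=\xi+h(\xi)+\eta$ with $\xi=\Pi z$ and $\eta\in\cN^\perp$. Since $Z$ is of class $C^1$,
\[
g(z)=\nabla F(\xi)+(I-\lambda A)\eta+o(1)\|\eta\|\quad\text{as }z\to0.
\]
The first two terms are orthogonal, so \eqref{spec} gives $\|\eta\|+\|\nabla F(\xi)\|\le C\|g\|$. Since $(\nabla F(\xi),\eta)=0$, Taylor's formula gives $|H-F(\xi)|\le C\|\eta\|^2\le C\|g\|^2$. This settles the case \eqref{M}. For analytic $F$, we combine these bounds with \L ojasiewicz's inequality \cite{Lo}, which states that $|F|^{1-\vartheta}\le C\|\nabla F\|$ near $0$ for some $\vartheta\in(0,1/2]$.
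\end{proof}

Assume \eqref{GI}, and let a solution satisfy $\|z\|\le r_0$ and $H\ge0$ on $[s_1,s_2]$. By \eqref{diss}, $H'\le-c\|g\|^2$ there. Hence $-(H^\vartheta)'\ge c\|g\|$ where $H>0$, and $g=0$ almost everywhere on $\{H=0\}$. Since $H$ is monotone, we obtain
\begin{equation}\label{length}
\|\zeta(s_2)-\zeta(s_1)\|\le CH(s_1)^\vartheta,\qquad H'\le-cH^{2-2\vartheta}\ \text{ on }[s_1,s_2].
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{T:crit}(a), (b)}]
In both cases \eqref{GI} holds, and $H\ge0$ by \eqref{qconv}. Take $j$ large. By \eqref{sm1}, we have $\|z(s)\|\le r_0$ for $s\ge s_j$ as long as $\|\zeta\|\le r_0/(4\lambda)$. During that time, \eqref{length} gives
\[
\|\zeta(s)\|\le\|\zeta(s_j)\|+CH(s_j)^\vartheta.
\]
The right-hand side tends to $0$ as $j\to\infty$. So this bound holds for all $s\ge s_j$, and $\zeta(s)\to0$. Letting $s_2\to\infty$ in \eqref{length} and using \eqref{sm2}, we get $\|z(s+1)\|\le CH(s)^\vartheta$ for large $s$.

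If $\vartheta=1/2$, then $H$ and $\|z\|$ decay exponentially, which excludes (iii). If $\vartheta<1/2$, then
\begin{equation}\label{alg}
\|z(s)\|=O\big(s^{-\vartheta/(1-2\vartheta)}\big).
\end{equation}
This proves (a) and (b).
\end{proof}

\subsection{Construction of slow solutions}
We steer solutions towards points close to $\phi$ with energy above $J(\phi)$, and then pass to the limit.

\begin{proof}[Proof of Theorem {\rm\ref{T:crit}(c)}]
Either $\phi$ is isolated, or \eqref{GI} holds. In the latter case we may assume $\vartheta<1/2$. Define $W,P,Q,\kappa_+$ as in Section~\ref{S:opt}, now with $\kappa=\lambda$, and fix $a\in(\lambda,\kappa_+)$. For $x\in W$ we have $(Ax,x)\le\lambda\|Ax\|^2$. By \eqref{rem}, there is $r_1>0$ such that $\|Z(x)\|\ge c\|x\|$ and $\Lambda(x)\le a$ for $x\in W$ with $0<\|x\|\le r_1$. For a small $\delta>0$ put
\[
\mathcal O=\Big\{(x,T)\in W\times[0,\infty):\|x\|<r_1,\ \max_{0\le s\le T}\|\zeta_x(s)\|<\delta\Big\}.
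\]
This set is relatively open. On its closure $\|x\|\le C\delta<r_1$, so on its relative boundary the maximum equals $\delta$.

\emph{Step 1: a cone property.}
Let $(x,T)\in\overline{\mathcal O}$ with $x\ne0$. By \eqref{sm1} and Corollary~\ref{C:bar}, we have $\|z\|\le C\delta$ and $\Lambda\le a$ on $[0,T]$. Then \eqref{logM}, \eqref{sm1} and \eqref{sm2} give $\|z\|\le C\|\zeta\|$ there. Since $2D\le aM$, \eqref{rem} yields
\[
(\kappa_+-a)\|AQz\|^2-C\|Pz\|^2\le(Az,z)-a\|Az\|^2\le C\delta^\rho M.
\]
As $\zeta=APz+AQz+\cR(z)$, it follows for small $\delta$ that
\begin{equation}\label{cone}
\|\zeta\|\le C\|Pz\|\quad\text{on }[0,T].
\end{equation}

\emph{Step 2: a degree argument.}
Since \eqref{M} fails, there are $\xi_j\to0$ with $F(\xi_j)>0$. Put $y_j=P(\xi_j+h(\xi_j))$, so that $0\ne y_j\to0$. For large $j$, consider the equation
\begin{equation}\label{shoot}
Pz_x(T)=y_j,\qquad(x,T)\in\overline{\mathcal O}.
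\end{equation}
Its left-hand side is continuous by Remark~\ref{R:cont}. At a solution, $z_x(T)=\xi_j+h(\xi_j)+\eta$ with $\eta\in QV$ and $\|\eta\|\le C\delta$. Since $I-\lambda A\ge1-\lambda/\kappa_+$ on $QV$, the map $\eta\mapsto J(\phi+\xi_j+h(\xi_j)+\eta)$ is convex on this ball, and it is critical at $\eta=0$. Hence $H\ge H(T)\ge F(\xi_j)>0$ on $[0,T]$.

It follows that $\|g\|\ge c_j>0$ on $[0,T]$. Under \eqref{GI} this is immediate. If $\phi$ is isolated, it holds because a bounded sequence with $g\to0$ has a subsequence converging strongly to a zero of $g$. Since $K'=-\|g\|^2$ and $K$ is bounded on bounded sets, \eqref{shoot} has no solution with $T$ large, depending on $j$.

At $T=0$ the map $x\mapsto Pz_x(0)$ is the identity and has degree one with respect to $y_j$. By the homotopy invariance of the Brouwer degree on the varying sections of $\mathcal O$, \eqref{shoot} has a solution on the relative boundary of $\mathcal O$. After a time shift, we obtain solutions $z_j$ on intervals $[0,T_j]$ such that
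\[
\|\zeta_j(0)\|=\delta,\qquad\delta\e^{-Cs}\le\|\zeta_j(s)\|\le\delta,\qquad\|z_j\|\le C\delta,\qquad\Lambda_j\le a,\qquad H_j>0.
\]
By \eqref{cone}, $\|\zeta_j(T_j)\|\le C\|y_j\|\to0$. In particular, $T_j\to\infty$.

\emph{Step 3: passage to the limit.}
Along a subsequence, $z_j(0)$ converges weakly. Let $z$ be the solution starting from the weak limit. By Remark~\ref{R:cont}, it satisfies $M>0$, $\|z\|\le C\delta$ and $\Lambda\le a$ for all $s\ge0$.

We check that $z(s)\to0$. Under \eqref{GI}, \eqref{length} gives
\[
\|\zeta_j(s)\|\le\|\zeta_j(T_j)\|+Cs^{-\vartheta/(1-2\vartheta)}\quad\text{for }0<s\le T_j.
\]
Thus $\zeta(s)\to0$, and $z(s)\to0$ by \eqref{sm2}. If $\phi$ is isolated, then $g(s)\to0$ by \eqref{sm3}, and compactness gives $z(s)\to0$.

Finally, (i) fails because $M>0$. Alternative (ii) fails because it requires $\lim\Lambda\ge\kappa_+>a$. Hence (iii) holds.
\end{proof}

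\begin{remark}[Least-energy profiles]\label{R:least}
Suppose that $\phi$ has least energy among all profiles. Then it has one sign and minimizes $J$ on the Nehari manifold $\{w\ne0:\langle J'(w),w\rangle=0\}$. Since $(I-\lambda A)\phi=(2-q)\phi$, the function $t\mapsto J(\phi+\xi+h(\xi)+t\phi)$ is concave on a fixed interval around $0$, with its maximum at $t=0$. For small $\xi$ this segment crosses the Nehari manifold, so $F\ge0$. Hence \eqref{M} is equivalent to $F\equiv0$, that is, to the Morse--Bott property.
\end{remark}

\section{Nonnegative solutions}\label{S:pos}

Let $0\le v_0\in\mathcal X$. Then $v\ge0$, and the profile in \eqref{qconv} is positive. In view of Theorems~\ref{T:class} and~\ref{T:crit}(b), it remains to prove a backward uniqueness statement: (i) implies $v\equiv\phi$. We first extend to arbitrary domains an upper bound known in smooth ones \cite{DKV}.

\begin{lemma}\label{L:GHP}
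Let $u\ge0$ solve \eqref{FD} and let $\phi$ be a positive profile. For each $t_0>0$ there is $C$ such that $u(t)\le C\phi$ for $t\ge t_0$.
\end{lemma}

\begin{proof}
For $k\ge1$ and $j\ge0$ put $k_j=k(2-2^{-j})$, $\psi_j=(u-k_j\phi)_+$ and
\[
D_j(t)=\int_\Omega\int_\phi^{u(t)}(r-k_j\phi)_+\beta'(r)\,\d r\,\d x\asymp\int_\Omega u^{q-2}\psi_j^2\,\d x.
\]
Then $D_{j+1}\le D_j$, and Lemma~\ref{L:chain} gives $D_j'=-(u,\psi_j)\le-\|\psi_j\|^2$. On $\{\psi_{j+1}>0\}$ we have $u\le2^{j+2}\psi_j$. With $p=1-2/q$, the H\"older and Sobolev inequalities yield
\[
D_{j+1}\le C\Big(\int_{\{\psi_{j+1}>0\}}u^q\,\d x\Big)^p\|\psi_{j+1}\|^2\le C(4^jD_j)^p\,(-D_{j+1}').
\]
Let $m=D_0(0)$. Suppose that $D_j\le8^{-j}m$ for $t\ge\tau_j$, which holds for $j=0$ with $\tau_0=0$. Then $D_{j+1}\le8^{-j-1}m$ for $t\ge\tau_{j+1}:=\tau_j+C(2^{-j}m)^p$. Letting $j\to\infty$, we get $u(t)\le2k\phi$ for $t\ge Cm^p$. Finally, $m\to0$ as $k\to\infty$ by dominated convergence.
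\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{T:pos}}]
Suppose that $M$ has a first zero $S\in(0,\infty)$, and write $\tau=S-s$. We shall show that $M$ vanishes to infinite order at $S$, contradicting \eqref{finite}.

\emph{Step 1: pointwise bounds.}
For $k\ge1$, the function $ku(k^{2-q}t)$ solves \eqref{FD} with larger data than $u$. By comparison, $t^{-1/(q-2)}u(t)$ is nonincreasing; this is the B\'enilan--Crandall estimate \cite{BC}. Equivalently, $(\e^s-1)^{-1/(q-2)}v(s)$ is nonincreasing. Since $v(S)=\phi$, this and Lemma~\ref{L:GHP} give, for small $\tau$,
\begin{equation}\label{ptw}
(1-C_0\tau)\phi\le v\le C\phi\quad\text{on }[S-\tau,S].
\end{equation}

\emph{Step 2: a logarithmic estimate.}
We adapt Moser's logarithmic test function \cite{Mo}. Fix a small $\tau$, and put $b=(1-2C_0\tau)\phi$ and $f=v-b$. On $[S-\tau,S]$ we have $f\ge C_0\tau\phi$ and
\[
\partial_s\beta(v)-\Delta f=\lambda\big(\beta(v)-(1-2C_0\tau)\beta(\phi)\big)\ge-\lambda(q-1)\phi^{q-2}f.
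\]
For $\psi\in C_c^\infty(\Omega)$, the function $\psi^2/f$ is bounded in $V$ on this interval, and $\nabla f\cdot\nabla(\psi^2/f)\le|\nabla\psi|^2$. Hence $\langle\partial_s\beta(v),\psi^2/f\rangle\ge-C\|\psi\|^2$. We apply Lemma~\ref{L:chain} to $-\psi^2/(t-b)$, integrate in time and use $v(S)=\phi$. This gives
\[
\int_\Omega\psi^2\,\Gamma\,\d x\le C\tau\|\psi\|^2,\qquad\Gamma:=\int_\phi^{v(S-\tau)}\frac{\beta'(t)}{t-b}\,\d t.
\]
By \eqref{ptw}, $\Gamma\ge-\beta'(\phi)\log2$ everywhere. On $U=\{z(S-\tau)>\sqrt\tau\,\phi\}$ we have $\Gamma\ge\beta'(\phi)\log(1/(2C_0\sqrt\tau))$. Therefore
\begin{equation}\label{hardy}
|\log\tau|\int_U\phi^{q-2}\psi^2\,\d x\le C\tau\|\psi\|^2+C\int_\Omega\phi^{q-2}\psi^2\,\d x.
\end{equation}
By density we may take $\psi=z(S-\tau)$.

At time $S-\tau$, \eqref{ptw} and \eqref{defect} give $\int_\Omega\phi^{q-2}z^2\,\d x\le CE$ and $|2D-E|\le C\int_\Omega\phi^{q-3}|z|^3\,\d x$. We have $|z|\le C\phi$ on $U$ and $|z|\le\sqrt\tau\,\phi$ outside $U$. Thus \eqref{hardy} yields
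\begin{equation}\label{gain}
|\Lambda-n|\le\frac C{|\log\tau|}\big(n+\tau(n^2+\theta^2)\big).
\end{equation}

\emph{Step 3: conclusion.}
Fix $L>1/\alpha$. By \eqref{finite}, $\Lambda\to\infty$ as $\tau\to0$. If $\tau$ is small and $\tau\Lambda\le L$, then \eqref{Lam} and \eqref{gain} give
\[
\Lambda'\le-2\theta^2+\frac{C_L}{|\log\tau|}(\Lambda^2+\theta^2)\le\frac\Lambda{2\tau},
\]
that is, $\frac{\d}{\d s}(\sqrt\tau\,\Lambda)\le0$. If $\tau\Lambda<L$ at some time close to $S$, this inequality therefore persists up to $S$, and $\Lambda\le C\tau^{-1/2}$. Then $\log M$ stays bounded by \eqref{logM}, which contradicts $M(S)=0$.

Hence $\Lambda\ge L/\tau$ near $S$, and \eqref{logM} gives $M\le C\tau^L$. But $M\ge c\tau^{1/\alpha}$ by \eqref{finite}. This contradiction completes the proof.
\end{proof}

\section{Slow convergence in an annulus}\label{S:ann}

\begin{proof}[Proof of Corollary {\rm\ref{C:ann}}]
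For $R\ge1$, the annulus $\{R<|x|<R+1\}\subset\R^3$ carries exactly one positive radial profile $\phi_R$, by Ni and Nussbaum~\cite{NN}. It therefore minimizes the Sobolev quotient among radial functions. By compactness and uniqueness, $\phi_R(R+\cdot)\in H^1_0(0,1)$ depends continuously on $R$. For integers $\ell\ge0$, let $\mu_{\ell,1}(R)<\mu_{\ell,2}(R)<\cdots$ be the eigenvalues of
\[
-r^{-2}(r^2f')'+\ell(\ell+1)r^{-2}f=\mu\,\phi_R^{q-2}f,\qquad f(R)=f(R+1)=0.
\]
They are continuous in $R$ and strictly increasing in $\ell$. Put $\mu_*=\lambda(q-1)$.

We have $\mu_{0,1}=\lambda<\mu_*$, and minimality gives $\mu_{0,2}\ge\mu_*$. Suppose that $\mu_{0,2}=\mu_*$. Its eigenfunction $f$ has one interior zero, so $f'(R)f'(R+1)>0$. The function $w=r\phi_R'+\frac2{q-2}\phi_R$ solves the same differential equation, and $w(R)>0>w(R+1)$. This contradicts the constancy of $r^2(wf'-w'f)$. So $\mu_{0,2}>\mu_*$.

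Fix an even $\ell$ so large that $\mu_{\ell,1}(1)>\mu_*$. Using $\phi_R$ as a test function and Poincar\'e's inequality, we find
\[
\mu_{\ell,1}(R)\le\lambda\big(1+C\ell(\ell+1)R^{-2}\big)<\mu_*\quad\text{for large }R.
\]
Hence $\mu_{\ell,1}(R)=\mu_*$ for some $R$. We fix this $R$ and put $\phi=\phi_R$.

The flow and the map $Z$ preserve the subspace of functions invariant under rotations about the $x_3$-axis, so Sections~\ref{S:pre}--\ref{S:crit} apply verbatim in that subspace. There, $\cN$ is spanned by $e=f(r)\mathsf P_\ell(x_3/r)$, where $f>0$ and $\mathsf P_\ell$ is the Legendre polynomial. It is classical that $\int_{-1}^1\mathsf P_\ell^3\,\d t>0$ for even $\ell$. Thus $I_3:=\int_\Omega\phi^{q-3}e^3\,\d x>0$.

By the proof of Lemma~\ref{L:an}, $h(te)=O(t^2)$ in $Y$. Therefore
\[
\frac{\d}{\d t}F(te)=-\lambda\big(\cR(te+h(te)),e\big)=-\frac\lambda2(q-1)(q-2)I_3\,t^2+O(t^3).
\]
So \eqref{M} fails, and \eqref{GI} holds with $\vartheta=1/3$. Theorem~\ref{T:crit}(c) provides a solution converging to $\phi$ with $\|z(s)\|\ge c/s$ for $s\ge1$, while \eqref{alg} gives $\|z(s)\|=O(1/s)$. This solution is nonnegative, because the data $\phi+x$ used in its construction are positive by Lemma~\ref{L:DG}.
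\end{proof}

\end{document}
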